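# On Non-Semisimple Maximal Subalgebras of $E_8$ in Characteristic Five

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Morozov, a maximal subalgebra of a complex simple Lie algebra is semisimple or parabolic. Premet extended this to very good characteristic, and found a counterexample of dimension $74$ for $E_8$ in characteristic $5$. This is the only bad characteristic above $3$.

We classify the non-semisimple maximal subalgebras in this case. There are twelve conjugacy classes. Two of them, of dimensions $30$ and $11$, are new. The proof has parallels with the fixed-vector method used by Litterick for finite subgroups of exceptional groups.

## 1. Introduction and Results

Let $G$ be a simple algebraic group over an algebraically closed field $K$ of characteristic $p$, with Lie algebra $\mathfrak g=L(G)$. The study of maximal subalgebras of $\mathfrak g$ divides according to whether the soluble radical vanishes. For $p=0$, Morozov showed that those with non-zero radical are parabolic. The analogue for subgroups follows in every characteristic from the Borel–Tits theorem, but subalgebras are more delicate. The following summarises the relevant results of Premet.

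**Theorem 0** ([Pre17]).

(i) *If $p>0$ is very good for $G$, then every maximal subalgebra of $\mathfrak g$ with non-zero radical is parabolic.*

(ii) *If $G=E_8$ and $p=5$, then $\mathfrak g$ has a maximal subalgebra $\mathfrak w$ of dimension $74$. Its radical is abelian of dimension $24$, with quotient the Witt algebra $W(2;\underline 1)$.*

Part (i) underlies the classification by Premet and Stewart [PS19] of the maximal subalgebras of exceptional Lie algebras in good characteristic. Purslow [Pur18] gave further counterexamples for $p=2,3$. For $p=5$, Premet [Pre17, §4] conjectured that $\mathfrak w$ is essentially the only counterexample. To our knowledge the classification has remained open in this case.

Our main result gives the classification, and shows that $\mathfrak w$ is the first of a series of three. In Section 4 we construct abelian subalgebras $A_1,A_2,A_3$ of $\mathfrak g$. Let $\mathfrak m_d$ be the normaliser of $A_d$ in $\mathfrak g$.

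**Theorem 1.** *Let $G=E_8$ and $p=5$. Every subalgebra of $\mathfrak g$ with non-zero soluble radical lies in a conjugate of one of the following:*

(i) *one of the eight standard maximal parabolic subalgebras;*

(ii) *the Lie algebra of the subsystem subgroup of type $A_4A_4$;*

(iii) *one of the subalgebras $\mathfrak m_1,\mathfrak m_2,\mathfrak m_3$ of Table 1.*

*Each of these twelve subalgebras is maximal in $\mathfrak g$.*

**Table 1.** The exotic subalgebras. The grading is defined in Section 3.3.

| $d$ | $\dim A_d$ | $\dim\mathfrak m_d$ | $\dim N_G(A_d)$ | $\operatorname{gr}(\mathfrak m_d/A_d)$ |
|---|---|---|---|---|
| 1 | 24 | 74 | 72 | $W(2;\underline1)$ |
| 2 | 10 | 30 | 27 | $(\mathfrak{sl}_2\otimes K[x]/(x^5))\rtimes W(1;\underline1)$ |
| 3 | 3 | 11 | 8 | $\mathfrak{sl}_3$ |

Thus $\mathfrak w$ is conjugate to $\mathfrak m_1$. The subalgebra $\mathfrak m_3\cong K^3\rtimes\mathfrak{sl}_3$ is an infinitesimal counterpart of the Jordan subgroup normaliser $5^3.SL_3(5)$, which occurs in $E_8$ in other characteristics. Together with Theorem 0(i), this gives the following.

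**Corollary 2.** *If $G$ is exceptional and $p\ge5$, then a non-semisimple maximal subalgebra of $\mathfrak g$ is parabolic, unless $G=E_8$, $p=5$ and it is as in Theorem 1(ii) or (iii).*

### Fixed Vectors

Our strategy has parallels with that of Litterick's memoir [Lit18], which treats finite subgroups only. The latter has three steps:

1. Constrain the restriction of $L(G)$ using eigenvalues of semisimple elements.
2. Find a fixed vector by a dimension count, and hence a proper overgroup.
3. Pass to a canonical collection of submodules, so that the overgroup is stable under the normaliser.

Here a commutative subalgebra with zero $p$-map corresponds to the finite group. The weights of a two-dimensional torus correspond to the eigenvalues, and the ideal generated by a space of fixed vectors corresponds to the collection of submodules. There is one orbit of vectors for which the analogue of the second step fails. The three exotic subalgebras all come from that orbit.

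### Application: Finite Subgroups

A finite subgroup of $G$ is *Lie primitive* if it lies in no proper closed subgroup of positive dimension. It is remarked in [Lit18] that further progress on such subgroups needs information such as the Lie bracket on $L(G)$. We obtain one criterion of this kind.

**Corollary 3.** *If $G=E_8$ and $p=5$, then no Lie primitive subgroup of $G$ normalises a non-zero abelian subalgebra of $\mathfrak g$.*

### Layout

Section 2 collects background. Section 3 determines the restriction of $\mathfrak g$ to a certain commuting triple. Section 4 constructs the $\mathfrak m_d$ and proves that they are maximal. Section 5 proves that there are no further examples.

### Notation

From now on $G=E_8$ and $p=5$. For a subspace $V\subseteq\mathfrak g$ we write $\mathfrak c(V)$ and $\mathfrak n(V)$ for its centraliser and normaliser in $\mathfrak g$. We call $V$ *elementary* if $[V,V]=0$ and $v^{[5]}=0$ for all $v\in V$.

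Cocharacters may be rational, and coroots have squared length $2$. We write $\mathfrak g(\lambda,j)$ for the space of vectors of $\lambda$-degree $j$, and define $\mathfrak g(\lambda,\ge j)$ similarly.

## 2. Background

### 2.1. Optimal cocharacters

A non-zero subspace $N$ is *unstable* if $N\subseteq\mathfrak g(\lambda,\ge2)$ for some $\lambda$. Such a $\lambda$ of least length is *optimal* for $N$.

By Kempf's theorem [Kem78], all optimal cocharacters define the same parabolic subgroup $P(N)$, and they are conjugate under it. Every maximal torus of $P(N)$ contains one of them, and $N_G(N)\le P(N)$. For a non-zero nilpotent element $x$ we put $P(x)=P(Kx)$.

Parts (i) and (ii) of the next lemma are the standard argument of Kirwan and Ness.

**Lemma 2.1.** *Let $\lambda$ be optimal for $N$, and let $N_*$ be the projection of $N$ to $\mathfrak g(\lambda,2)$.*

(i) *If $\nu$ commutes with $\lambda$ and $N_*\subseteq\mathfrak g(\nu,\ge0)$, then $(\lambda,\nu)\ge0$.*

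(ii) *$\lambda$ is optimal for $N_*$.*

(iii) *If $0\ne\xi\in\mathfrak g(\lambda,-i)$ with $i>0$, then $N_*\not\subseteq L(P(\xi))$.*

*Proof.* (i) We have $N\subseteq\mathfrak g(\lambda+\varepsilon\nu,\ge2)$ for small $\varepsilon>0$, so $|\lambda+\varepsilon\nu|\ge|\lambda|$.

(ii) Since $\lambda$ normalises $N_*$, some optimal cocharacter $\lambda'$ for $N_*$ commutes with $\lambda$. Part (i) with $\nu=\lambda'-\lambda$ gives $|\lambda'|\ge|\lambda|$.

(iii) Since $\lambda$ normalises $K\xi$, it lies in a maximal torus of $P(\xi)$. Let $\nu$ be optimal for $\xi$ in this torus. Then $\nu$ is a positive multiple of the point nearest the origin in the convex hull of the weights of $\xi$. All these weights have $\lambda$-degree $-i$. So $(\lambda,\nu)<0$, and (i) applies. ∎

For a subspace $V$, let $V^\lambda$ be the span of the components of lowest $\lambda$-degree of its elements. This is a limit of conjugates of $V$. Taking limits preserves dimensions, inclusions of the form $[V,V']\subseteq V''$, and the property of being elementary.

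### 2.2. Stabilisers of vectors

Let $\mathcal O$ be the orbit of regular nilpotent elements of a Levi subalgebra of type $A_4A_3$. An optimal cocharacter for such an element is the sum of the positive coroots of the Levi subgroup. It has squared length $40+20=60$.

We quote two results. The first rests on the tables of [Ste16].

**Lemma 2.2** ([Pre17, §4]). *If $x\in\mathcal O$, then $\dim C_G(x)=48$ and $\dim\mathfrak c(x)=50$. If $x$ is nilpotent, not regular and not in $\mathcal O$, then $\mathfrak c(x)=L(C_G(x))$.*

**Lemma 2.3** ([LMT09]). *Let $X$ be a simply connected semisimple group for which $p$ is not a torsion prime. Every subalgebra of $L(X)$ consisting of nilpotent elements lies in the nilradical of a Borel subalgebra.*

The prime $5$ is not a torsion prime for the derived group of any proper Levi subgroup of $G$. Hence a non-zero elementary subalgebra lying in a proper parabolic subalgebra of $\mathfrak g$ is unstable.

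**Lemma 2.4.** *Let $z\ne0$ and $z^{[5]}=0$.*

(i) *If $z\notin\mathcal O$, then $\mathfrak c(z)\subseteq L(P(z))$.*

(ii) *If $z\in\mathfrak g(\nu,\ge j)$ with $j>2|\nu|/\sqrt{60}$, then $z\notin\mathcal O$.*

(iii) *If $\dim C_G(z)\le48$, then $z\in\mathcal O$.*

*Proof.* The element $z$ is not regular, so (i) follows from Lemma 2.2. In (ii), an optimal cocharacter for $z$ has length less than $\sqrt{60}$. For (iii), the relation $(\operatorname{ad}z)^5=0$ gives $\dim\mathfrak c(z)\ge248/5>48$, so Lemma 2.2 applies again. ∎

### 2.3. A trilinear form

Let $R$ be the ring of Witt vectors of $K$, and $\mathfrak g_R$ the Chevalley form. Let $\kappa$ be the invariant bilinear form with $\kappa(e_\alpha,e_{-\alpha})=1$. It is nondegenerate on $\mathfrak g$.

For commuting $x,y,z\in\mathfrak g$, choose lifts to $\mathfrak g_R$ and put
$$\tau(x,y,z)=\tfrac15\,\kappa([\tilde x,\tilde y],\tilde z)\bmod 5 .$$
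The brackets of the lifts are divisible by $5$, so this is well defined and independent of the lifts.

Thus $\tau$ is an alternating trilinear form on any abelian subalgebra $V$. It is invariant under both $N_G(V)$ and $\mathfrak n(V)$, since their elements lift to $G(R)$ and $\mathfrak g_R$.

## 3. Calculating the Restriction of $L(G)$

### 3.1. A commuting triple

Let $\mu$ be the fundamental coweight whose centraliser $L$ has type $A_4A_3$. Then $|\mu|^2=20$ and $L'=SL_5\times SL_4$. Let $M_5,M_4$ be the natural modules. Up to duals of the factors, the spaces $\mathfrak g(\mu,m)$ for $m=1,\dots,5$ are
$$\Lambda^2M_5\otimes M_4,\quad M_5\otimes\Lambda^2M_4,\quad M_5\otimes M_4,\quad\Lambda^2M_5,\quad M_4 .$$

The fourth and third symmetric powers define a homomorphism $SL_2\to L'$ over $R$. Let $\tilde e,\tilde f$ be the images of the standard nilpotent elements, and let $\lambda_3$ be the diagonal cocharacter. The reduction $e_3$ of $\tilde e$ lies in $\mathcal O$, satisfies $e_3^{[5]}=0$, and has $\lambda_3$ as an optimal cocharacter.

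The largest $\lambda_3$-degree in $\mathfrak g$ is $9$. The $\lambda_3$-degree and $\mu$-degree of a weight vector have the same parity. The orthogonal cocharacters $\lambda_3,\mu$ generate a torus $T_2$. It is a maximal torus of $N_G(Ke_3)$, since $e_3$ is regular in $L(L)$.

**Proposition 3.1.** *We have $\mathfrak c(e_3)=L(C_G(e_3))\oplus Ke_1\oplus Ke_2$, where $e_1,e_2$ have $\lambda_3$-degree $-1$ and $\mu$-degrees $1,-1$ respectively. The space $\langle e_1,e_2,e_3\rangle$ is elementary, and $\tau(e_1,e_2,e_3)\ne0$.*

*Proof.* Fix an odd $m$, and consider $\operatorname{ad}\tilde e$ as a map from $\lambda_3$-degree $-1$ to $\lambda_3$-degree $1$ in $\mathfrak g_R(\mu,m)$. The Weyl element of $SL_2(R)$ shows that its determinant agrees, up to a unit, with that of $\operatorname{ad}\tilde f$ in the opposite direction.

In characteristic zero, $\tilde f\tilde e$ acts as $((n+1)/2)^2$ on the $(-1)$-weight space of the simple module of odd highest weight $n$. By the list above, $n=9$ occurs once for each of $m=\pm1$, and otherwise $n\le7$. So the determinant has valuation $1$ for $m=\pm1$, and is a unit for the other $m$.

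This gives $e_1,e_2$. The decomposition follows from Lemma 2.2, since $L(C_G(e_3))\subseteq\mathfrak g(\lambda_3,\ge0)$. The elements $[e_1,e_2]$, $e_1^{[5]}$ and $e_2^{[5]}$ lie in $\mathfrak c(e_3)$ and have degree below $-1$, so they vanish.

Finally, take a homogeneous lift $\tilde e_1$ and write $[\tilde e,\tilde e_1]=5z$. Since the valuation is exactly $1$, the reduction of $z$ is not in the image of $\operatorname{ad}e_3$. In this weight space the image is the annihilator of $e_2$. Hence $\kappa(z,e_2)\ne0$. ∎

Put $V_d=\langle e_1,\dots,e_d\rangle$, and let $\beta_i$ be the $T_2$-weight of $e_i$. Then $\beta_1+\beta_2+\beta_3=0$. We describe a cocharacter of $T_2$ by its degrees $(a_1,a_2,a_3)$ on $e_1,e_2,e_3$. Its squared length is then $10\sum a_i^2$. We have $\lambda_3=(-1,-1,2)$ and $\mu=(1,-1,0)$. Define $\lambda_1=(2,-1,-1)$ and $\lambda_2=(-1,2,-1)$.

### 3.2. Fixed vectors of the triple

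**Proposition 3.2.** *Each $e_i$ lies in $\mathcal O$ and has optimal cocharacter $\lambda_i$. Moreover $\mathfrak c(V_3)=V_3$.*

*Proof.* Apply Lemma 2.1(iii) with $N=Ke_3$ and $\xi=e_1$ or $e_2$. By Lemma 2.4(i), these elements lie in $\mathcal O$. The cocharacter $\lambda_i$ is optimal for $e_i$ because $|\lambda_i|^2=60$. Hence $\mathfrak c(e_i)\subseteq\mathfrak g(\lambda_i,\ge-1)$, and its part of degree $-1$ is spanned by the other two $e_j$.

Take a $T_2$-weight vector in $\mathfrak c(V_3)$. Its degrees for $\lambda_1,\lambda_2,\lambda_3$ are integers, are at least $-1$, and have sum $0$. They are congruent modulo $3$, because $\lambda_1,\lambda_2=\frac12(-\lambda_3\pm3\mu)$. So its weight is $0$ or some $\beta_i$.

In the second case the vector has degree $-1$ for some $\lambda_j$, so it lies in $V_3$. In the first case it lies in the Cartan subalgebra of $L(L)$ and commutes with $e_3$. It is therefore a multiple of $d\mu$, which does not commute with $e_1$. So this case does not occur. ∎

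### 3.3. The associated graded algebra

Let $F_j=\{v\in\mathfrak g:(\operatorname{ad}V_3)^{j+2}v=0\}$. Then $F_{-1}=V_3$ and $F_0=\mathfrak n(V_3)$. The Leibniz rule and $[V_3,V_3]=0$ give $[F_i,F_j]\subseteq F_{i+j}$. We write $\operatorname{gr}$ for the associated graded objects, and call the image of a vector in $\operatorname{gr}\mathfrak g$ its *symbol*.

Let $\mathfrak d$ be the Lie algebra of derivations of $K[x_1,x_2,x_3]/(x_1^5,x_2^5,x_3^5)$. Grade it with $\partial_i$ in degree $-1$, and let $T_2$ act with weight $\beta_i$ on $\partial_i$.

We use the following Poincaré lemma. If $D_1,\dots,D_d\in\mathfrak d$ satisfy $\partial_iD_j=\partial_jD_i$ and $\partial_i^4D_i=0$, then there is $D\in\mathfrak d$ with $D_i=\partial_iD$ for all $i\le d$.

The fields of divergence zero form a space of dimension $375-124=251$. Let $\mathfrak s$ be the sum of its weight spaces for weights other than $5\beta_1,5\beta_2,5\beta_3$.

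**Proposition 3.3.** *There is a $T_2$-equivariant isomorphism of graded Lie algebras $\operatorname{gr}\mathfrak g\cong\mathfrak s$ sending $e_i$ to $\partial_i$.*

*Proof.* Define $\theta:\operatorname{gr}\mathfrak g\to\mathfrak d$ by induction on degree, using $\theta(e_i)=\partial_i$ and $[\partial_i,\theta(v)]=\theta([e_i,v])$. The Poincaré lemma makes this possible. The same induction shows that $\theta$ is a homomorphism, and it is injective by the definition of the $F_j$.

Since $F_0$ preserves the non-zero form $\tau$ on $V_3$, its image consists of linear fields of trace zero. Repeated differentiation then shows that every $\theta(v)$ has divergence zero.

The weight $5\beta_i$ has $\lambda_i$-degree $10$, so it is not a weight of $\mathfrak g$. Hence the image lies in $\mathfrak s$. The field $x_2^4x_3^4\partial_1$ and its two analogues have divergence zero and weights $5\beta_i$. So $\dim\mathfrak s\le248$, and $\theta$ is onto. ∎

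The algebra $\mathfrak s$ is the special Cartan type algebra $S(3;\underline1)^{(1)}$. It also arises in [Pre17], from a filtration attached to $\mathfrak w$.

## 4. Normalisers

### 4.1. The subalgebras $A_d$

Put $A_3=V_3$, $\nu_1=\lambda_1$ and $\nu_2=-\lambda_3$. For $d=1,2$, let $A_d$ be the $V_3$-submodule of $\mathfrak g$ generated by $\mathfrak g(\nu_d,9)$.

For $d=1,2,3$, let $\mathfrak a_d$ consist of the fields $\sum_{i\le d}f_i\partial_i$ in $\mathfrak s$ with each $f_i$ independent of $x_1,\dots,x_d$. These spaces have dimensions $24$, $10$ and $3$.

**Lemma 4.1.** *Each $A_d$ is elementary, contains $V_d$, and satisfies $\operatorname{gr}A_d=\mathfrak a_d$. For $d=1,2$, it is the largest $T_2$-stable $V_3$-submodule of $\mathfrak c(V_d)$ with only positive $\nu_d$-degrees.*

*Proof.* Assume $d\le2$, and let $A$ be any submodule as in the last sentence. The coefficients of fields in $\operatorname{gr}A$ are independent of $x_1,\dots,x_d$. Suppose that a weight vector in $\operatorname{gr}A$ involves $\partial_l$ with $l>d$. Differentiating it produces a vector of weight $\beta_l$, which has negative $\nu_d$-degree. This is impossible, so $\operatorname{gr}A\subseteq\mathfrak a_d$.

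The space $\mathfrak g(\nu_d,9)$ commutes with $V_d$. Applying $V_3$ repeatedly lowers $\nu_d$-degrees by at most $8$. So $A_d$ is such a submodule.

Now $\operatorname{gr}A_1$ contains $x_2^4x_3^3\partial_1$ and $x_2^3x_3^4\partial_1$, while $\operatorname{gr}A_2$ contains $x_3^4\partial_1$ and $x_3^4\partial_2$. The derivatives of these fields span $\mathfrak a_d$. This proves that $\operatorname{gr}A_d=\mathfrak a_d$, and that $A_d$ is the largest such submodule. In particular $V_d\subseteq A_d$.

Every non-zero $V_3$-submodule of $\mathfrak g$ meets $\mathfrak c(V_3)=V_3$. The degrees in $[A_d,A_d]$ exceed those in $V_3$, so $[A_d,A_d]=0$. It follows that fifth powers of elements of $A_d$ commute with $V_3$. They vanish by the same comparison of degrees. ∎

Let $\mathfrak m_d=\mathfrak n(A_d)$ and $H_d=N_G(A_d)$. Then $V_3\subseteq\mathfrak m_d$, and $\operatorname{gr}\mathfrak m_d$ lies in
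$$\mathfrak s_d=\{D\in\mathfrak s:\partial_iD\in\mathfrak a_d\text{ for all }i\le d\}.$$

A field of $\mathfrak s$ lies in $\mathfrak s_d$ exactly when its coefficients are affine in $x_1,\dots,x_d$, and those of $\partial_{d+1},\dots,\partial_3$ are independent of these variables. Imposing divergence zero gives $\dim\mathfrak s_d=74,30,11$. The quotients $\mathfrak s_d/\mathfrak a_d$ are the algebras in Table 1.

### 4.2. Counting cocycles

Let $\mathcal X_d$ be the closed subscheme of the Grassmannian parametrising elementary subalgebras of dimension $\dim A_d$.

**Proposition 4.2.** *The orbit of $A_d$ is open in $\mathcal X_d$. Moreover $\operatorname{gr}\mathfrak m_d=\mathfrak s_d$, and $\dim H_d=72,27,8$ for $d=1,2,3$.*

*Proof.* We bound $\dim H_d$ from below and from above.

*The space of cocycles.* Let $Z_d$ consist of the tuples $(v_1,\dots,v_d)$ in $\mathfrak g$ with $[e_i,v_j]=[e_j,v_i]$ and $(\operatorname{ad}e_i)^4v_i=0$. Passing to symbols and using the Poincaré lemma gives tuples $(\partial_iD)$ with $D\in\mathfrak d$ and $\partial_iD\in\mathfrak s$ for $i\le d$.

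The divergence of such a $D$ is independent of $x_1,\dots,x_d$. The tuple determines $D$ modulo a space of dimension $3\cdot5^{3-d}$. Hence
$$\dim Z_d\le251+5^{3-d}-3\cdot5^{3-d}.$$
For $d=1$ the inequality is strict, since $D=x_1x_2^4x_3^4\partial_1$ has $\partial_1D\notin\mathfrak s$. Thus $\dim Z_d\le200,241,249$.

*The tangent space.* A tangent vector to $\mathcal X_d$ at $A_d$ is a linear map $\varphi:A_d\to\mathfrak g/A_d$ satisfying $[\varphi(a),b]=[\varphi(b),a]$ and $(\operatorname{ad}a)^4\varphi(a)=0$. Its values on $e_1,\dots,e_d$ define an element of $Z_d/A_d^{\oplus d}$.

We claim that these values determine $\varphi$. This is clear for $d=3$. If they vanish, then $\varphi$ maps into $\mathfrak c(V_d)/A_d$.

For $d=2$ we have $\mathfrak c(V_2)=A_2\oplus Ke_3$, by Proposition 3.3. So $\varphi(a)=\ell(a)e_3$ for a linear form $\ell$, and $\ell(a)[e_3,b]=\ell(b)[e_3,a]$. Since $\operatorname{ad}e_3$ has rank $8$ on $A_2$, this forces $\ell=0$.

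For $d=1$, pass to the leading part of $\varphi$ with respect to the filtration. It assigns to each $f\partial_1\in\mathfrak a_1$ a field $D_f$ in $x_2,x_3$, of divergence zero, such that $D_f(g)=D_g(f)$. Put $a_{ij}=D_{x_i}(x_j)=a_{ji}$. Then $D_f=\sum a_{ij}(\partial_jf)\partial_i$, and
$$0=\operatorname{div}D_f=\sum(\partial_ia_{ij})\partial_jf+\sum a_{ij}\partial_i\partial_jf .$$
Taking $f$ linear and then quadratic gives $a_{ij}=0$. So $\varphi=0$, which proves the claim.

The tangent space therefore has dimension at most $176,221,240$. Hence $\dim H_d\ge72,27,8$.

*The upper bound.* We claim that $e_i\notin L(H_d)$ unless $i=d=1$. Suppose otherwise, and choose $j\le d$ with $j\ne i$.

In the centraliser of $(\ker\beta_i)^\circ$ in $H_d$, let $U$ be the connected unipotent subgroup contracted by $\lambda_i$ [CGP15, §2.1]. Its Lie algebra is the sum of the weight spaces of $L(H_d)$ for positive multiples of $\beta_i$. It moves $e_j$ by vectors of $A_d$ of weights $\beta_j+n\beta_i$ with $n>0$.

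Inspection of $\mathfrak a_d$ shows that there are no such vectors, unless $d=2$ and $\{i,j\}=\{1,2\}$. Outside this case $U$ fixes $e_j$, so $e_i\in L(C_G(e_j))$.

In the remaining case, take $i=1$ and $j=2$. There is one such weight space, with symbol $x_3\partial_1$ and $n=2$. The motion of $e_2$ thus defines a homomorphism $\chi:U\to\mathbb G_a$ of weight $2\beta_1$. Inspection of $\mathfrak s_2$ shows that $L(U)$ is spanned by $e_1$ and possibly one further vector, with symbol $x_2x_3\partial_1$.

- If $\dim U=1$, then $\chi$ is both additive and homogeneous of degree $2$, so $\chi=0$.
- If $\dim U=2$, then $\ker\chi$ has positive dimension, and its Lie algebra lies in $L(U)\cap\mathfrak c(e_2)=Ke_1$.

So again $e_i\in L(C_G(e_j))$. This is impossible, since $e_i$ has $\lambda_j$-degree $-1$. The claim follows.

As $L(H_d)$ is $T_2$-stable, its codimension in $\mathfrak m_d$ is at least $2,3,3$ respectively. Hence $\dim H_d\le72,27,8$. All our inequalities are therefore equalities. In particular, the orbit of $A_d$ has the same dimension as the tangent space, so it is open. ∎

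The group $H_3$ preserves $\tau$, and $L(H_3)\cap\mathfrak c(V_3)=0$. So $H_3^\circ$ maps onto $SL(V_3)$, and $\mathfrak m_3\cong K^3\rtimes\mathfrak{sl}_3$. In particular every non-zero element of $V_3$ lies in $\mathcal O$, and $N_{H_3}(T_2)$ induces all permutations of the lines $Ke_i$.

### 4.3. Maximality

**Proposition 4.3.** *Each $\mathfrak m_d$ is a maximal subalgebra of $\mathfrak g$.*

*Proof.* Let $\mathfrak q$ be a subalgebra properly containing $\mathfrak m_d$. Replacing it by a limit, we may assume that $\mathfrak q$ is $T_2$-stable. The degree zero part $\mathfrak q_0$ of $\operatorname{gr}\mathfrak q$ contains the stabiliser of $V_d$ in $\mathfrak{sl}_3$. So it equals this stabiliser or $\mathfrak{sl}_3$.

*Case $\mathfrak q_0=\mathfrak{sl}_3$.* There are non-zero elements of positive degree in $\operatorname{gr}\mathfrak q$. By differentiation there are some of degree $1$. The degree $1$ part of $\mathfrak s$ has the character of the $15$-dimensional Weyl module of highest weight $(2,1)$, which is irreducible for $p=5$. So $\operatorname{gr}\mathfrak q$ contains all of it.

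Write $D(f)=(\partial_2f)\partial_1-(\partial_1f)\partial_2$. If $E$ has divergence zero and kills $x_3$, then $[E,D(f)]=D(Ef)$. Starting from $f=x_1$, apply in turn:

- $x_3(x_1\partial_1-x_2\partial_2)$, four times;
- $x_1^2\partial_1-2x_1x_2\partial_2$, three times;
- $x_2^2\partial_2-2x_1x_2\partial_1$, three times.

The scalars arising are all non-zero, so $D(x_1^4x_2^3x_3^4)\in\operatorname{gr}\mathfrak q$. Furthermore
$$[\,x_2^2\partial_2-2x_2x_3\partial_3,\ D(x_1^4x_2^3x_3^4)\,]=-2D(x_1^4x_2^4x_3^4)\ne0 .$$

This field has degree $10$, the top degree of $\mathfrak s$. That component is a three-dimensional irreducible $\mathfrak{sl}_3$-module, so $\mathfrak q+F_9=\mathfrak g$. Also $[V_3,\mathfrak g]=\mathfrak c(V_3)^\perp$ has codimension $3$ and lies in $F_9$, so it equals $F_9$. Since $V_3$ acts nilpotently, $\mathfrak q=\mathfrak g$.

*Case $\mathfrak q_0\ne\mathfrak{sl}_3$.* Here $d\le2$. Differentiating down to degree zero shows that, throughout $\operatorname{gr}\mathfrak q$, the coefficients of $\partial_{d+1},\dots,\partial_3$ are independent of $x_1,\dots,x_d$. For $d=1$ the divergence condition then gives $\operatorname{gr}\mathfrak q\subseteq\mathfrak s_1$, a contradiction.

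So $d=2$. Take a homogeneous $D\in\operatorname{gr}\mathfrak q\setminus\mathfrak s_2$ of least degree. Some $\partial_i\partial_jD$ with $i,j\le2$ is non-zero. By minimality it is constant, so $D$ has degree $1$. Modulo $\mathfrak s_2$ we therefore have $D=D(f)$, for a non-zero cubic form $f(x_1,x_2)$. The cubic forms make up an irreducible $\mathfrak{sl}_2$-module. Hence $\mathfrak q$ contains weight vectors $Z,Z'\in F_1$ with symbols $x_1^2\partial_2$ and $x_2^2\partial_1$.

The brackets $[e_3,Z]$ and $[e_3,Z']$ have weights $-3\beta_1$ and $-3\beta_2$. These do not occur in $F_0$, so $Z$ and $Z'$ commute with $e_3$. They have $\lambda_3$-degree $1$ and $\mu$-degrees $-3$ and $3$.

The spaces $\mathfrak g(\mu,m)$ with $3\mid m$ form a subalgebra $\mathfrak{sl}_9$. Its natural module is $K[t]/(t^5)\oplus K[t]/(t^4)$, with $e_3$ acting as $t$. Up to scalars and order, $Z$ and $Z'$ are therefore
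$$K[t]/(t^4)\xrightarrow{\ t\ }K[t]/(t^5)\qquad\text{and}\qquad K[t]/(t^5)\xrightarrow{\ 1\ }K[t]/(t^4).$$
Then $[Z,Z']$ acts as $(t,-t)$, and $(\operatorname{ad}[Z,Z'])^3Z=8t^3Z\ne0$. This is an element of $\mathfrak q$ of $\lambda_3$-degree $7$.

However, the coefficient of $\partial_3$ in its symbol depends only on $x_3$. The only such fields of $\lambda_3$-degree $7$ are combinations of $x_1^4x_2^4\partial_1$ and $x_1^4x_2^4\partial_2$. No non-zero combination has divergence zero. This is a contradiction. ∎

## 5. Proof of Theorem 1

### 5.1. Subalgebras which are not unstable

**Proposition 5.1.** *A non-zero elementary subalgebra $N$ is either unstable or conjugate to $V_3$.*

*Proof.* Suppose that $N$ is not unstable. By Lemma 2.3 it lies in no proper parabolic subalgebra. By Lemma 2.4(i), its non-zero elements lie in $\mathcal O$, so we may assume that $e_3\in N$. Then $N'=N\cap\mathfrak g(\lambda_3,\ge0)$ has codimension at most $2$ in $N$.

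Suppose that $N=N'+Ky$. The algebra $N'$ acts on $\mathfrak g(\lambda_3,9)$ by commuting nilpotent operators, so it kills some $r\ne0$ there. Let $z$ be the last non-zero vector among the $(\operatorname{ad}y)^ar$, $0\le a\le4$. Then $N$ kills $z$, and $z\in\mathfrak g(\lambda_3,\ge5)$. So $z^{[5]}=0$, and Lemma 2.4(i),(ii) places $N$ in $L(P(z))$. This is a contradiction.

Hence $N'$ has codimension $2$, and $N^{\lambda_3}\supseteq V_3$. Since $N^{\lambda_3}$ is abelian, it equals $V_3$. Now Proposition 4.2 shows that $N$ is conjugate to $V_3$. ∎

### 5.2. Unstable subalgebras

**Proposition 5.2.** *Let $N$ be an unstable elementary subalgebra, and suppose that $\mathfrak m=\mathfrak n(N)$ lies in no proper parabolic subalgebra. Then $\mathfrak m$ lies in a conjugate of $\mathfrak m_1$ or $\mathfrak m_2$.*

*Proof.* Let $\lambda$ be optimal for $N$, and let $N_*$ be as in Lemma 2.1.

*Step 1: every non-zero elementary ideal of $\mathfrak m$ meets $\mathcal O$.*

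By hypothesis, $\mathfrak m^\lambda$ contains a non-zero homogeneous element $\xi$ of some degree $-i<0$. Since $\mathfrak m$ is restricted, we may take $\xi^{[5]}=0$. The space $[\xi,N_*]\subseteq N^\lambda$ has degree less than $2$, so it is zero. By Lemmas 2.1(iii) and 2.4(i), $\xi\in\mathcal O$. After conjugating, we may assume that $\xi=e_3$ and that $\lambda$ is a cocharacter of $T_2$.

By Lemma 2.1(iii) again, some $y\in N_*$ has a non-zero component in $V_2$. This component lies in $\mathcal O$. It is a limit of rescaled conjugates of $y$, and also of any element of $N$ with lowest term $y$. Semicontinuity of stabiliser dimension and Lemma 2.4(iii) show that these elements lie in $\mathcal O$.

The same argument applies to any unstable elementary ideal of $\mathfrak m$. The other elementary ideals are covered by Proposition 5.1.

Interchanging $e_1$ and $e_2$ if necessary, we now have
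$$\lambda=(2,\ i-2,\ -i).$$
For a subspace $V$, write $V^0=((V^\lambda)^{\lambda_3})^\mu$. This is a $T_2$-stable limit of conjugates of $V$.

*Step 2: $i\in\{\frac23,1,4\}$, and $e_1\in N_*^0$.*

Since $N_*\subseteq\mathfrak c(e_3)\subseteq\mathfrak g(\lambda_3,\ge-1)$, Lemma 2.1(i) applies with $\nu=\lambda+2\lambda_3$. It gives $(i-1)(i-4)\ge0$.

If $N_*=Ky$, then $|\lambda|^2=60$ by Lemma 2.1(ii), which means that $i=1$. If $i=4$, then $\lambda=-2\lambda_3$ and $N_*\subseteq V_2$, so $N_*=V_2$. If $i\ne4$, the component of $y$ in $V_2$ is a multiple of $e_1$. In all cases $e_1\in N_*^0$.

Suppose that $\dim N_*\ge2$. The space $N_*^0$ commutes with $e_1$ and $e_3$. So it contains a second weight vector, with symbol $\partial_2$, $x_2^a\partial_1$ or $x_2^a\partial_3$. This vector has $\lambda$-degree $2$, which gives respectively
$$i=4,\qquad i=2,\qquad i=\frac{2a-2}{a+1}\quad(2\le a\le4).$$
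The inequality above leaves only $i=\frac23,1,4$. When $i=\frac23$, the symbol is $x_2^2\partial_3$.

*Step 3: the ideal generated by fixed vectors.*

Let $h$ be the largest $\lambda$-degree in $\mathfrak g$. The space $\mathfrak g(\lambda,h)$ is killed by $N$. So the $\mathfrak m$-submodule $J$ which it generates lies in $\mathfrak c(N)$, and is an ideal of $\mathfrak m$.

Let $\mathfrak u$ be the part of $\mathfrak m^0$ of negative $\lambda$-degree. It contains $e_3$ and commutes with $N_*^0$. Let $\sigma$ be the sum of the absolute values of the degrees of a homogeneous basis of $\mathfrak u$. The space $\mathfrak g(\lambda,h)$ is stable under $\mathfrak m\cap\mathfrak g(\lambda,\ge0)$. The Poincaré–Birkhoff–Witt theorem for the restricted enveloping algebra therefore gives
$$J\subseteq\mathfrak g(\lambda,\ge h-4\sigma).$$

We claim that
$$h-4\sigma\le2|\lambda|/\sqrt{60}.\tag{$*$}$$
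Otherwise $J$ is nilpotent, and its centre is a non-zero abelian ideal of $\mathfrak m$. Either this centre is elementary, or some iterated fifth power of one of its elements spans a central elementary ideal of $\mathfrak m$. By Lemma 2.4(ii), this elementary ideal misses $\mathcal O$, contrary to Step 1.

*Step 4: the three values of $i$.*

Suppose that $i=\frac23$. The weight vectors in $\mathfrak s$ which commute with $\partial_1$ and have negative $\lambda$-degree are the multiples of $\partial_2$, $\partial_3$ and $x_3\partial_2$. Of these, only $\partial_3$ commutes with $x_2^2\partial_3$. So $\sigma=\frac23$. The field $x_2^4x_3^3\partial_1$ shows that $h\ge\frac{28}3$. As $|\lambda|^2=\frac{560}9$, this contradicts $(*)$.

Suppose that $i=1$. Then $\lambda=\nu_1$, $h=9$ and $\mathfrak u\subseteq\langle e_2,e_3\rangle$. By $(*)$ we have $\mathfrak u=\langle e_2,e_3\rangle$, so $h-4\sigma=1$. Put $d=1$.

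Suppose that $i=4$. Then $\lambda=2\nu_2$ and $h=18$. Also $\mathfrak u\subseteq\mathfrak c(V_2)=A_2\oplus Ke_3$, so $\mathfrak u=Ke_3$ and $h-4\sigma=2$. Put $d=2$.

In both remaining cases $V_3\subseteq\mathfrak m^0$. So $J^0$ is a $T_2$-stable $V_3$-submodule of $\mathfrak c(V_d)$. It has positive $\nu_d$-degrees and contains $\mathfrak g(\nu_d,9)$. By Lemma 4.1, $J^0=A_d$. In particular $J\subseteq\mathfrak g(\lambda,\ge2)$.

For any non-zero ideal $I$ of $\mathfrak m$, the $V_3$-module $I^0$ meets $V_3$. Hence $I\not\subseteq\mathfrak g(\lambda,>2)$. This shows first that $[J,J]=0$. Fifth powers of elements of $J$ are then central in $\mathfrak m$, so they vanish for the same reason.

Thus $J$ is elementary and has $A_d$ as a limit of its conjugates. By Proposition 4.2, $J$ is conjugate to $A_d$. Since $\mathfrak m\subseteq\mathfrak n(J)$, the result follows. ∎

### 5.3. Conclusion

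*Proof of Theorem 1.* Let $\mathfrak h$ have a non-zero abelian ideal $B$. Then $\mathfrak h$ centralises $b^{[5]}$ for each $b\in B$. So either $B$ is elementary, or $\mathfrak h$ centralises a non-zero element $z$ with $z^{[5]}=0$ or $z^{[5]}=z$.

If $z^{[5]}=z$, then $\mathfrak c(z)$ has the same root system as the centraliser of an element of order $5$ in $E_8(\mathbb C)$. That root system has type $A_4A_4$ or has rank less than $8$. So $\mathfrak h$ lies in a subalgebra as in (i) or (ii).

Otherwise $\mathfrak h$ normalises a non-zero elementary subalgebra, and Propositions 5.1 and 5.2 apply.

The $\mathfrak m_d$ are maximal by Proposition 4.3. The subalgebras in (i) and (ii) contain a Cartan subalgebra, on which distinct roots remain distinct. So their overalgebras correspond to closed sets of roots, and their maximality follows as in characteristic zero. ∎

*Proof of Corollary 3.* Let $S$ normalise a non-zero abelian subalgebra, and let $B$ be the restricted subalgebra which it generates. If the toral part of $B$ is non-zero, then its normaliser in $G$ is proper and contains both $S$ and a maximal torus.

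Otherwise the kernel of the $5$-map on $B$ is a non-zero elementary subalgebra normalised by $S$. By Proposition 5.1, $S$ lies in a proper parabolic subgroup or in a conjugate of the $8$-dimensional group $H_3$. ∎

### 5.4. Remark: Scope of Theorem 1

We do not classify the semisimple maximal subalgebras for $p=5$, and we do not treat $p=2,3$. Lemma 2.1 holds in every characteristic. For the smaller primes, however, more orbits can play the role of $\mathcal O$, and the analogue of Section 3 would have to be carried out for each.
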